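\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Global stability of scalar radiative shock profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every shock profile of the scalar radiating gas model with strictly convex flux attracts bounded integrable perturbations of any size, at the heat kernel rate in each $L^p$, $1\le p\le\infty$. The coupling may be nonlinear, the amplitude is arbitrary, the profile may contain a subshock, and no spectral condition is assumed. For general fluxes we obtain the rate $t^{-\frac12\min(1/p,\,1-1/p)}$. Both rates are shown to be optimal. The proof combines a Harris-type estimate for the $L^1$ contraction with barriers for the local part of the equation.
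\end{abstract}

\noindent\textbf{Key words.} Hyperbolic-elliptic systems, radiative shock, subshock, large data, decay rates.

\noindent\textbf{AMS subject classifications.} 35B35, 35B40, 35L65, 35L67.

\section{Introduction}

Hamer's model \cite{Hm} for a radiating gas, with general flux and coupling, is the system
\begin{equation}\label{model}
u_t+f(u)_x+Lq_x=0,\qquad -q_{xx}+q+M(u)_x=0,
\end{equation}
for scalar functions $u,q$ of $(x,t)\in\R\times[0,\infty)$, where $L$ is a constant. We study its traveling waves, in a frame in which they are at rest. A \emph{radiative shock profile} is thus a stationary entropy solution $(U,Q)(x)$ with $U$ nonincreasing and $U(\pm\infty)=u_\pm$, where $u_+<u_-$. Our structural assumptions are
\begin{align}
&f,M\in C^2, &&\text{(regularity),}\tag{H0}\\
&f(u_-)=f(u_+),\quad f'(u_+)<0<f'(u_-), &&\text{(Lax shock),}\tag{H1}\\
&LM'>0\ \text{ on } I, &&\text{(positive diffusion),}\tag{H2}
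\end{align}
where $I$ is a compact interval whose interior contains $[u_+,u_-]$. For strictly convex $f$, profiles exist at every amplitude, and they may contain a jump, called a \emph{subshock}. For nonconvex $f$ there may be several jumps. See \cite{KN,LMS} and \cite[Appendix C]{LMNPZ}.

Our starting point is the theorem of Lattanzio, Mascia, Nguyen, Plaza and Zumbrun \cite[Theorem 1.3]{LMNPZ}. It gives orbital stability, with rate $t^{-\frac12(1-1/p)}$ in $L^p$ for $p\ge2$, when $f,M\in C^5$ and $f''>0$. It has three further hypotheses. The perturbation is small in $L^1\cap H^4$. An Evans function condition (D) holds; this is verified there for linear $M$ and for weak shocks. Finally, the profile is smooth and satisfies
\begin{equation}\label{A5}
LM'(U)+(k+\tfrac12)f''(U)U'>0,\qquad k=1,\dots,4,
\end{equation}
at the point where $f'(U)=0$, which restricts the amplitude. The method was extended to weak shocks of systems in \cite{NPZ}.

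More is known for the Burgers flux with linear coupling, where profiles are continuous exactly when $u_--u_+\le\sqrt2$ (for $L=1$, $M(u)=u$). Kawashima and Nishibata \cite{KN} proved stability of smooth profiles under small perturbations, and rates for weighted data are given in \cite{NN}. Ohnawa proved $L^\infty$ stability under small piecewise smooth perturbations for amplitudes below $\sqrt2$ \cite{O1} and above it \cite{O2}. At the critical amplitude he found that arbitrarily small perturbations can make $u_x$ blow up. For large data and linear coupling, Serre \cite{Se} proved convergence in $L^1$, without a rate.

Here we remove all three further hypotheses from the $L^p$ estimates of \cite{LMNPZ}, and we determine what remains true without convexity.

\subsection{Main results}

Fix $N>0$. A measurable datum $u_0:\R\to I$ is called \emph{admissible} if $v_0:=u_0-U$ satisfies $|v_0|_{L^1}\le N$. Let $(u,q)$ be the entropy solution with this datum, and put
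\[
E_0:=|v_0|_{L^1}+|v_0|_{L^\infty},\qquad \alpha_\infty:=\frac1{u_--u_+}\int v_0\,dx,\qquad U_\alpha:=U(\cdot-\alpha).
\]
Other translates are denoted in the same way. Unless stated otherwise, constants depend only on $f,M,L,I,U$ and $N$. Neither $N$ nor $I$ has to be small.

\begin{theorem}\label{main}
Assume {\rm(H0)--(H2)}, and suppose that $f''>0$ on $[u_+,u_-]$ or that $U$ is Lipschitz. For every admissible datum there is a Lipschitz function $\alpha(t)$, with $\alpha(0)=0$ and $\alpha(t)\to\alpha_\infty$, such that for $t\ge0$
\begin{align}
|u(t)-U_{\alpha(t)}|_{L^p}+|q(t)-Q_{\alpha(t)}|_{W^{1,p}}&\le CE_0(1+t)^{-\frac12(1-1/p)},&&1\le p\le\infty,\label{rate}\\
|q(t)-Q_{\alpha(t)}|_{L^p}&\le CE_0(1+t)^{-1/2},&&2\le p\le\infty,\label{qrate}\\
|\alpha(t)|+(1+t)^{1/2}|\dot\alpha(t)|&\le CE_0&&\text{for a.e. }t.\label{arate}
\end{align}
\end{theorem}

The improved rate \eqref{qrate} was anticipated for $p=2$, without proof, in \cite[Remark 1.4]{LMNPZ}. Theorem \ref{main} rests on the next result, which holds for every profile.

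\begin{theorem}\label{general}
Assume {\rm(H0)--(H2)}. There are $\theta,c,C_0,C>0$ such that for every admissible datum there is $\alpha\in C^1$, with $\alpha(0)=0$ and $\alpha(t)\to\alpha_\infty$, satisfying \eqref{qrate}, \eqref{arate} and
\begin{equation}\label{weighted}
\int\cosh(\theta x)\bigl(|u(t)-U_{\alpha(t)}|-\delta(t)\bigr)_+dx\le\delta(t),\qquad \delta(t):=C_0E_0(1+t)^{-1/2}.
\end{equation}
In particular, for $1\le p\le\infty$,
\begin{equation}\label{genrate}
|u(t)-U_{\alpha(t)}|_{L^p}\le CE_0(1+t)^{-\frac12(1-1/p)}+C\bigl(E_0(1+t)^{-1/2}\bigr)^{1/p}.
\end{equation}
Moreover,
\begin{equation}\label{L1}
|u(t)-U_{\alpha_\infty}|_{L^1}\le2\int_{|x|>ct}|v_0|\,dx+Ce^{-ct}|v_0|_{L^1}.
\end{equation}
\end{theorem}

Neither term in \eqref{genrate} can be improved, even for small smooth data. Fix $\phi\in C_c^\infty(-1,1)$ with $0\le\phi\le1$ and $\int\phi=1$.

\begin{theorem}\label{sharp}
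Let $\eps>0$ be small and let $\tau$ be large, depending on $\eps$. The constants $c>0$ below are independent of $\eps$, $\tau$ and $p\in[1,\infty]$.

{\rm(i)} For any profile satisfying {\rm(H0)--(H2)}, some translate $v_0$ of $\eps\phi$ gives
\[
\inf_{\gamma\in\R}|u(\tau)-U_\gamma|_{L^p}\ge c\,\eps\,\tau^{-\frac12(1-1/p)}.
\]

{\rm(ii)} There are a smooth nonconvex $f$ and a profile with two subshocks, satisfying {\rm(H0)--(H2)} with $L=1$ and $M(u)=u$, for which the odd extension $v_0$ of some translate of $\eps\phi$ gives
\[
\inf_{\gamma\in\R}|u(t)-U_\gamma|_{L^p}\ge c\,(\eps t^{-1/2})^{1/p}\qquad\text{for some }t\in[\tau/2,3\tau].
\]
\end{theorem}

Thus the heat kernel exponent holds for all fluxes when $p\le2$, and fails for some flux when $p>2$. The Sobolev estimates of \cite{LMNPZ} also become free of spectral assumptions.

\begin{corollary}\label{cor}
Theorem {\rm1.3} of \cite{LMNPZ} holds without condition {\rm(D)}. In particular, if $f,M\in C^5$, $f''>0$, the profile is smooth and satisfies \eqref{A5}, and $|v_0|_{L^1\cap H^4}$ is small, then
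\[
|u(t)-U_{\alpha(t)}|_{H^4}+|q(t)-Q_{\alpha(t)}|_{H^5}\le C(1+t)^{-1/4}|v_0|_{L^1\cap H^4}.
\]
\end{corollary}

\subsection{Discussions}

For the Burgers flux, Theorem \ref{main} covers subcritical, critical and supercritical profiles alike. New shocks may form in the solution. The theorem says that, apart from the one which follows the subshock of $U$, their strengths are $\cO(t^{-1/2})$.

Two recent works treat related equations. Ding, Yuan and Yuan \cite{DYY} obtain large-data $L^\infty$ rates for viscous and inviscid convex conservation laws. They compare with two solutions based at the end states, as we do in Section \ref{sec:far}, but they use the maximum principle for the integrated equation, which is not at our disposal for nonlinear $M$. Alexopoulos, B\"arlin, Yang and Zumbrun \cite{ABYZ} prove small-data stability of spectrally stable relaxation profiles with one subshock, and ask how several subshocks would change the estimates. Theorem \ref{sharp}(ii) shows what can happen in the present model.

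Our main estimate, Proposition \ref{harris}, adapts the weighted norm proof of Harris' theorem \cite{HM,CM}. The point is to apply it only to the part of the perturbation that exceeds a threshold $\delta$, since the perturbation itself is not localized. The barriers of Section \ref{sec:point} are in the spirit of Fife and McLeod \cite{FM}, and the subshock is located with Dafermos' generalized characteristics \cite{Da}.

The method is scalar, unlike that of \cite{LMNPZ,NPZ}. We do not treat characteristic end states, and we do not claim that the rates for $q$ and $\dot\alpha$ are optimal.

\subsection{Abstract framework}

Replacing $(M,q)$ by $(LM,Lq)$, we take $L=1$. We modify $f$ and $M$ outside $I$ so that their first two derivatives are bounded and $0<b_0\le M'\le b_1$ on $\R$. Let $\cK=(1-\partial_x^2)^{-1}$ be convolution with $K(x)=\frac12e^{-|x|}$. Then $q=-\partial_x\cK M(u)$, and \eqref{model} becomes
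\begin{equation}\label{local}
u_t+f(u)_x+M(u)=g,
\end{equation}
with $g=\cK M(u)$. When $g$ is regarded as a given bounded function, we call \eqref{local} the \emph{local equation}. An entropy solution of \eqref{model} is a bounded Kru\v zkov solution $u\in C([0,\infty);L^1_{loc})$ of \eqref{local} with $g=\cK M(u)$. We write $a_\pm=f'(u_\pm)$, $b_\pm=M'(u_\pm)$ and $G=\cK M(U)$. The reflection $(x,u)\mapsto(-x,-u)$ preserves our class of equations and exchanges the end states, so we often argue for $u_-$ only.

\subsection*{Plan of the paper}

Section \ref{sec:prel} contains the basic inequalities. Section \ref{sec:far} controls the solution far from the shock, and Section \ref{sec:harris} proves the damping estimate near it. They are combined in Section \ref{sec:nonlin} to prove Theorem \ref{general}. Section \ref{sec:point} proves Theorem \ref{main} and Corollary \ref{cor}. Theorem \ref{sharp} is proved in the Appendix.

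\section{Preliminaries}\label{sec:prel}

\subsection{Structure of profiles}

\begin{lemma}\label{profile}
We have $G'=-Q=f(U)-f(u_\pm)<0$. For some $\theta_0\in(0,\frac12]$,
\[
|U-u_\pm|+|U'|\le Ce^{-\theta_0|x|}\qquad\text{for $\pm x$ large}.
\]
Suppose that $f''>0$ on $[u_+,u_-]$, and let $f'(u_*)=0$. Then either $U$ is Lipschitz, or, after a translation, $U_l:=U(0-)>u_*>U_r:=U(0+)$ and $f(U_l)=f(U_r)$. In the second case the two halves of $U$ extend to nonincreasing Lipschitz $C^1$ solutions of
\begin{equation}\label{ode}
f'(V)V'=G-M(V),
\end{equation}
denoted by $V_l$ on $(-\infty,r_0]$ and $V_r$ on $[-r_0,\infty)$, for some $r_0>0$.
\end{lemma}

\begin{proof}
The stationary equation is $f(U)'=G-M(U)=G''$. It gives the identity for $G'$, which is negative because $G'=K*(M(U))'$. For $\pm x$ large we may write $U=H_\pm(G')$, where $H_\pm$ inverts $f-f(u_\pm)$ near $u_\pm$. Then $G''=G-M(H_\pm(G'))$. The equilibrium $(M(u_\pm),0)$ of this equation is a saddle, so the convergence is exponential.

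Let $f''>0$. The profile cannot equal $u_*$ on an interval, since $G$ would be constant there. After a translation, $U>u_*$ for $x<0$ and $U<u_*$ for $x>0$. As $f(U)$ is Lipschitz, $U$ is a $C^1$ solution of \eqref{ode} on each half-line, and $f(U_l)=f(U_r)$.

If $U_l=U_r=u_*$, then $f(U)$ is $C^1$ with a minimum at $0$, so $G(0)=M(u_*)$. Since $G$ decreases, \eqref{ode} gives
\[
0\le-U'\le\frac{M(U)-M(u_*)}{f'(U)}\le C\qquad(x\ne0).
\]
Otherwise \eqref{ode} is nonsingular at $U_l$ and $U_r$, and both halves can be continued. The function $M(V_l)-G$ is nonnegative for $x\le0$, and its derivative at any zero is $-G'>0$. It therefore stays nonnegative, and $V_l'\le0$. The argument for $V_r$ is symmetric.
\end{proof}

Put $a_0=\frac12\min(a_-,|a_+|)$. We fix, once and for all, $\theta\in(0,\theta_0/2]$ with
\begin{equation}\label{theta}
\frac{b_1\theta}{1-\theta^2}\le\frac{a_0}4,
\end{equation}
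and we set $\varpi(x)=\cosh\theta x$ and $\|h\|_\theta=\int e^{-\theta x}|h|\,dx$. We write $|U'|$ for the total variation measure. Since $\int\varpi|U'|<\infty$,
\begin{equation}\label{shift}
\int\varpi\,|U_\alpha-U_\beta|\le C|\alpha-\beta|\qquad\text{for bounded }\alpha,\beta.
\end{equation}

\subsection{Comparison inequalities}

Given two functions $u$ and $V$, we denote by $a$ and $b$ the difference quotients of $f$ and $M$ between them. Thus $|a|\le C$ and $b_0\le b\le b_1$.

\begin{lemma}\label{kato}
Let $u$ be an entropy solution of the local equation with source $g$.

{\rm(i)} If $V$ is an entropy solution with source $\bar g$, then $z=(u-V)_+$ satisfies
\begin{equation}\label{K1}
z_t+(az)_x+bz\le(g-\bar g)_+.
\end{equation}

{\rm(ii)} If $V=U_{\alpha(t)}+\delta(t)$ with $\alpha,\delta$ Lipschitz, then \eqref{K1} holds with $\bar g=G_\alpha+M(V)-M(U_\alpha)+\dot\delta$, once the measure $(|\dot\alpha|+C|\delta|)|U_\alpha'|$ is added to the right side.

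The same statements hold for $(V-u)_+$, with $(\bar g-g)_+$ on the right.
\end{lemma}

\begin{proof}
Part (i) is Kru\v zkov's inequality \cite{Kr}. For (ii), note that the function
\[
s\mapsto\one_{s+\delta<k}\,[f(k)-f(s+\delta)-f(k-\delta)+f(s)]
\]
has Lipschitz constant at most $C|\delta|$, for every $k$. The entropy inequality for $U$ at level $k-\delta(t)$ therefore gives
\[
\partial_t(k-V)_++\partial_x\bigl[\one_{V<k}(f(k)-f(V))\bigr]\le-\one_{V<k}(\bar g-M(V))+(|\dot\alpha|+C|\delta|)|U_\alpha'|.
\]
The last term does not depend on $k$, so it passes unchanged through the doubling of variables, as in \cite{BP}.
\end{proof}

Suppose that $u$ solves \eqref{model} and that $\delta$ is constant in (ii). Then
\[
\bar g-\cK M(V)=(1-\cK)(M(V)-M(U_\alpha))=\cO(|\delta|e^{-\theta_0|x-\alpha|}).
\]
With $w=M(u)-M(V)$ and $z=(u-V)_+$, so that $bz=(w)_+$, we obtain
\begin{equation}\label{K2}
z_t+(az)_x+bz\le(\cK w)_++C(|\delta|+|\dot\alpha|)\mu,\qquad\mu:=|U_\alpha'|+e^{-\theta_0|x-\alpha|}.
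\end{equation}
If $V$ is instead another solution of \eqref{model}, then \eqref{K2} holds without the last term. In both cases $(\cK w)_+\le\cK(bz)$.

Let $\rho>0$ satisfy $|\rho'|\le\vartheta\rho$ with $0<\vartheta\le\frac12$, so that $\cK\rho\le(1+2\vartheta)\rho$. If $z\ge0$ is bounded and $z_t+(az)_x+bz\le\cK(bz)+\nu$ with $\nu\ge0$, then
\begin{equation}\label{growth}
\int\rho z(t)\le e^{C\vartheta t}\Bigl(\int\rho z(0)+\int_0^t\!\!\int\rho\,\nu\Bigr).
\end{equation}
To see this, test with $\min(\rho,ne^{-\vartheta|x|})$ and let $n\to\infty$.

This gives uniqueness and the comparison principle for \eqref{model}. With $\rho=e^{-\vartheta|x|}$ and $\vartheta\to0$, it also gives $L^1$ contraction. Solutions exist globally, because $g\mapsto\cK M(u)$ preserves the functions with values in $M(I)$ and is a contraction in $C([0,T];L^1(e^{-|x|/2}dx))$ for small $T$. In particular, $u(t)$ is admissible for every $t$, and $\int(u(t)-U)$ is constant.

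Comparing in \eqref{K1} with functions of $t$ alone, we get for every constant $k$ and $s<t$
\begin{equation}\label{maxp}
|u(t)-k|\le e^{-b_0(t-s)}\sup|u(s)-k|+\int_s^te^{-b_0(t-s')}\sup|g(s')-M(k)|\,ds'.
\end{equation}
The suprema may be restricted to the backward cone of slope $\sup|f'|$ through the point considered.

\subsection{Linear estimates at the end states}

Let $P(t)$ be the solution operator of $\partial_t+a_-\partial_x+b_-(1-\cK)$, and let $D$ stand for either $\partial_x$ or $1-\cK$. The symbol of $P(t)$ has modulus $\exp(-b_-t\xi^2/(1+\xi^2))$. Plancherel's theorem and the Cauchy--Schwarz inequality give
\begin{align}
|\cK P(t)h|_{L^\infty}&\le C(1+t)^{-1/4}|h|_{L^2},&|\cK P(t)Dh|_{L^\infty}&\le C(1+t)^{-3/4}|h|_{L^2},\label{lin1}\\
|\partial_x\cK P(t)h|_{L^2}&\le C(1+t)^{-1/2}|h|_{L^2},&|\partial_x\cK P(t)Dh|_{L^2}&\le C(1+t)^{-1}|h|_{L^2}.\label{lin2}
\end{align}
In the norm $\|\cdot\|_\theta$, the operator $\cK$ has norm $(1-\theta^2)^{-1}$, and $\cK D$, $\partial_x\cK D$ are bounded. Translation by $a_-t$ has norm $e^{-\theta a_-t}$. By \eqref{theta},
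\begin{equation}\label{lin3}
\|P(t)h\|_\theta\le e^{-\theta a_0t}\|h\|_\theta.
\end{equation}

\section{Far-field bounds}\label{sec:far}

We begin with perturbations of a constant state. Decay estimates of this kind are known for the Burgers flux \cite{La}. We use Fourier splitting \cite{Sch}, followed by Duhamel's formula.

\begin{lemma}\label{const}
Let $\hat u$ solve \eqref{model} with datum $u_-+\varphi_0$, where $|\varphi_0|\le|v_0|$. Then $\varphi=\hat u-u_-$ satisfies $|\varphi(t)|_{L^\infty}\le CE_0(1+t)^{-1/2}$. The same holds at $u_+$.
\end{lemma}

\begin{proof}
The $L^1$ and $L^\infty$ norms of $\varphi$ are at most $E_0\le C$. For $p=2,4$ put $\psi=\varphi^{p/2}$ and $Y=|\psi|^2_{L^2}$. We use the entropy $\varphi^p$, the bound $M'\ge b_0$, and the inequality $(s^3-r^3)(s-r)\ge\frac34(s^2-r^2)^2$. For any $r\in(0,1]$ this gives
\[
\dot Y\le-c\iint K(x-y)(\psi(x)-\psi(y))^2\,dx\,dy\le-c_1r^2Y+Cr^3|\psi|_{L^1}^2,
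\]
where the second step splits the frequencies at $|\xi|=r$. Take $c_1r^2=2/(t+T_0)$ with $T_0=2/c_1$. Then
\[
\frac{d}{dt}\bigl((t+T_0)^2Y\bigr)\le C(t+T_0)^{1/2}|\psi|^2_{L^1}.
\]
We obtain first $|\varphi|_{L^2}^2\le CE_0^2(1+t)^{-1/2}$, and then $|\varphi^2|_{L^2}\le CE_0^2(1+t)^{-3/4}$.

Now $\varphi_t+a_-\varphi_x+b_-(1-\cK)\varphi=-\partial_xN_1-(1-\cK)N_2$, with $|N_j|\le C\varphi^2$. Duhamel's formula on $[t/2,t]$ and \eqref{lin1} give
\[
|\cK\varphi(t)|_{L^\infty}\le\frac{CE_0}{(1+t)^{1/2}}+CE_0^2\int_{t/2}^t\frac{ds}{(1+t-s)^{3/4}(1+s)^{3/4}}\le\frac{CE_0}{(1+t)^{1/2}}.
\]
Since $|\cK M(\hat u)-M(u_-)|\le b_-|\cK\varphi|+C|\varphi|_{L^2}^2$, the claim follows from \eqref{maxp}.
\end{proof}

From now on $\hat u$ has datum $u_-+v_0$. By \eqref{growth} with $\rho=e^{-\theta x}$,
\begin{equation}\label{uhat}
\|u(t)-\hat u(t)\|_\theta\le e^{Ct}\|U-u_-\|_\theta\le Ce^{Ct}.
\end{equation}

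\begin{lemma}\label{far}
For every $\eps>0$ there are $T$ and $R$ such that, for all admissible data and all $t\ge T$,
\[
u_+-\eps\le u\le u_-+\eps\quad\text{on }\R,\qquad|u-u_\pm|\le\eps\quad\text{for }\pm x\ge R.
\]
\end{lemma}

\begin{proof}
For the first claim, compare $u$ with the solutions with data $u_-+|v_0|$ and $u_+-|v_0|$, and use Lemma \ref{const}. For the second, note that $|\cK h(x)|\le e^{\theta x}\|h\|_\theta$. We apply Lemma \ref{const} and \eqref{uhat} with the admissible datum $u(t-T_1)$, and find
\[
|g(x,t)-M(u_-)|\le CT_1^{-1/2}+Ce^{CT_1+\theta x}\qquad(t\ge T_1).
\]
By \eqref{maxp} on a cone of height $T_2$, for $t\ge T_1+T_2$,
\[
|u(x,t)-u_-|\le Ce^{-b_0T_2}+CT_1^{-1/2}+Ce^{C(T_1+T_2)+\theta x}.
\]
Choose $T_1$ and $T_2$ large, and then $R$.
\end{proof}

The next bound grows in time, but it has the right threshold and is linear in $E_0$.

\begin{lemma}\label{crude}
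There is $C_1$ such that, with $\delta_1(t)=C_1E_0(1+b_0t)^{-1/2}$,
\[
\int\varpi\bigl(|u(t)-U|-\delta_1(t)\bigr)_+\le CE_0e^{Ct}.
\]
\end{lemma}

\begin{proof}
Put $v=u-U$, $\varphi=\hat u-u_-$ and $d=v-\varphi$. Then $d$ is bounded, $d(0)=0$, and $\|d\|_\theta\le Ce^{Ct}$ by \eqref{uhat}. Applying \eqref{K2} and \eqref{growth} with $V=U\pm E_0$, we also have
\[
\int\varpi(|v|-E_0)_+\le CE_0e^{Ct}.
\]
The function $d$ solves $d_t+a_-d_x+b_-(1-\cK)d=-\partial_xN_1-(1-\cK)N_2$, where
\[
N_1=f(u)-f(U)-f(\hat u)+f(u_-)-a_-d,
\]
and $N_2$ is defined likewise with $M$ and $b_-$. Adding and subtracting $f(u_-+v)$, respectively $M(u_-+v)$, we see that
\[
|N_j|\le C|U-u_-||v|+C(|v|+|\varphi|)|d|\le C|U-u_-||v|+CE_0|d|+C(|v|-E_0)_+.
\]
Since $e^{-\theta x}|U-u_-|$ is bounded and $|v|_{L^1}\le E_0$, we get $\|N_j\|_\theta\le CE_0e^{Ct}$. Duhamel's formula and \eqref{lin3} then give $\|\cK d\|_\theta\le CE_0e^{Ct}$.

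Now $g-G=\cK(M(\hat u)-M(u_-))+b_-\cK d+\cK N_2$. We use this identity and Lemma \ref{const} for $x<0$, and their mirror images for $x>0$. The result is
\[
|g-G|\le C'E_0(1+b_0t)^{-1/2}+\nu,\qquad\nu\ge0,\quad\int\varpi\,\nu\le CE_0e^{Ct}.
\]
Apply Lemma \ref{kato}(ii) with $V=U+\delta_1(t)$ and $C_1=\max(1,2C'/b_0)$. As $|\dot\delta_1|\le b_0\delta_1/2$, we have $g-\bar g\le|g-G|-b_0\delta_1/2\le\nu$. Also $(u-V)_+=0$ at $t=0$. Hence \eqref{growth} gives the bound for $(u-V)_+$. The case $V=U-\delta_1$ is the same.
\end{proof}

\section{Weighted damping estimate}\label{sec:harris}

In this section we choose the shock location and show that the part of the perturbation above a level $\delta$ is damped exponentially, up to an error $\cO(\delta)$.

\begin{proposition}\label{harris}
There are $T,\kappa,\delta_*,C>0$ with the following property. For every admissible datum there is $\alpha\in C^1$, with $|\alpha|\le C|v_0|_{L^1}$, such that
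\[
Y_\delta(t):=\int\varpi\bigl(|u(t)-U_{\alpha(t)}|-\delta\bigr)_+dx
\]
satisfies
\begin{align}
|\dot\alpha(t)|&\le C(\delta+Y_\delta(t))&&(t\ge0,\ \delta\ge0),\label{H1}\\
Y_\delta(t)&\le Ce^{-\kappa(t-s)}Y_\delta(s)+C\delta&&(t\ge s\ge T,\ 0\le\delta\le\delta_*).\label{H2}
\end{align}
\end{proposition}

\begin{proof}
We will choose constants $R\le R_2$, $\lambda\in(0,1]$ and $R_1\ge R_2$, in this order.

\emph{Step 1: the shift.} Let $\chi(x)=\min(1,(R_1+1-|x|)_+)$ and $A_0=2N/(u_--u_+)$. The function $\Gamma(\alpha)=\int\chi(U_\alpha-U)$ is $C^1$. If $R_1$ is large, then
\[
\Gamma'(\alpha)=\int\chi\,|U_\alpha'|\ge\tfrac12(u_--u_+)\qquad\text{for }|\alpha|\le A_0.
\]
Since $|\int\chi(u-U)|\le|v_0|_{L^1}$, there is a unique $\alpha(t)\in[-A_0,A_0]$ with
\begin{equation}\label{defalpha}
\int\chi\,v\,dx=0,\qquad v:=u-U_{\alpha(t)},
\end{equation}
and $|\alpha|\le2|v_0|_{L^1}/(u_--u_+)$. This function is $C^1$. As each translate of $U$ is stationary,
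\[
\Gamma'(\alpha)\dot\alpha=\int\chi'\,(f(u)-f(U_\alpha))+\int(\cK\chi-\chi)(M(u)-M(U_\alpha)).
\]
We have $|\chi'|+|\cK\chi-\chi|\le Ce^{-||x|-R_1|}\le2Ce^{-\theta R_1}\varpi$. Hence
\begin{equation}\label{adot}
|\dot\alpha|\le C_2(\delta+e^{-\theta R_1}Y_\delta),
\end{equation}
with $C_2$ independent of $R_1$. This proves \eqref{H1}.

\emph{Step 2: inward drift.} Choose $\eps$ so that $\mp f'\ge a_0$ within distance $\eps$ of $u_\pm$, and let $\delta_*=\eps/2$. By Lemma \ref{far} there are $T$ and $R$ such that $u$ and $V_{1,2}:=U_\alpha\pm\delta$ are within $\eps$ of $u_-$ for $x\le-R$, and of $u_+$ for $x\ge R$, whenever $t\ge T$, $|\alpha|\le A_0$ and $\delta\le\delta_*$. We may assume that $\tanh\theta R\ge\frac12$. Let $a,b$ be the quotients between $u$ and either $V_j$. By \eqref{theta},
\begin{equation}\label{lyap}
a\varpi'+b(\cK\varpi-\varpi)=\theta\varpi\Bigl(a\tanh\theta x+\frac{b\theta}{1-\theta^2}\Bigr)\le-4\kappa_0\varpi+C_R\one_{|x|\le R},
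\end{equation}
where $\kappa_0=\theta a_0/16$.

\emph{Step 3: cancellation.} Put $z_1=(u-V_1)_+$, $z_2=(V_2-u)_+$ and $z=z_1+z_2$, so that $Y_\delta=\int\varpi z$. For $w=M(u)-M(V_1)$ we have $(w)_+\ge b_0z_1$ and $(-w)_+\ge b_0z_2$. Therefore
\[
(\cK w)_+=\cK(w)_+-\min\bigl(\cK(w)_+,\cK(-w)_+\bigr)\le\cK(w)_+-b_0\min(\cK z_1,\cK z_2).
\]
The corresponding inequality holds for $M(V_2)-M(u)$. Let $m_j=\int_{|x|\le R_2}z_j$. Since $K(x-y)\ge e^{-R_2}K(x)$ for $|y|\le R_2$,
\[
\int\min(\cK z_1,\cK z_2)\ge e^{-R_2}\min(m_1,m_2).
\]
We may assume $Y_\delta(s)<\infty$. Then $Y_\delta$ is locally bounded on $[s,\infty)$, by \eqref{growth}. Test \eqref{K2} for $z_1$ and $z_2$ with $\rho=1+\lambda\varpi$, and use \eqref{lyap}:
\begin{equation}\label{diffineq}
\begin{aligned}
\frac d{dt}\int\rho z\le{}&-4\lambda\kappa_0Y_\delta+\lambda C_R(m_1+m_2)\\
&-2b_0e^{-R_2}\min(m_1,m_2)+C_3(\delta+|\dot\alpha|).
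\end{aligned}
\end{equation}
Here $C_3$ is independent of $R_1$, $R_2$ and $\lambda$.

\emph{Step 4: balance of masses.} Since $|v-(z_1-z_2)|\le\delta$, condition \eqref{defalpha} implies
\[
|m_1-m_2|\le\frac{Y_\delta}{\varpi(R_2)}+2(R_1+1)\delta.
\]
Write $m_1+m_2=2\min(m_1,m_2)+|m_1-m_2|$. Choose $R_2$ with $C_R\le\kappa_0\varpi(R_2)$, then $\lambda$ with $\lambda C_R\le b_0e^{-R_2}$, and finally $R_1$ with $C_2C_3e^{-\theta R_1}\le\lambda\kappa_0$. By \eqref{adot} and \eqref{diffineq},
\[
\frac d{dt}\int\rho z\le-2\lambda\kappa_0Y_\delta+C\delta.
\]
As $\lambda Y_\delta\le\int\rho z\le2Y_\delta$, this gives \eqref{H2} with $\kappa=\lambda\kappa_0$.
\end{proof}

\section{Nonlinear analysis}\label{sec:nonlin}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\alpha$ be given by Proposition \ref{harris}.

\emph{The weighted estimate.} By Lemma \ref{crude} and \eqref{shift},
\begin{equation}\label{start}
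Y_{\delta_1(s)}(s)\le CE_0e^{C_4s}\qquad(s\ge0).
\end{equation}
Given $t$, take $s=\kappa t/(2(C_4+\kappa))$, so that $C_4s-\kappa(t-s)=-\kappa t/2$. If $t$ exceeds a fixed constant, then $s\ge T$ and $\delta_1(s)\le\delta_*$. In that case \eqref{H2} gives
\[
Y_{\delta_1(s)}(t)\le CE_0e^{-\kappa t/2}+C\delta_1(s)\le CE_0(1+t)^{-1/2}.
\]
For smaller $t$ we use \eqref{start} with $s=t$. Since $Y_\delta$ decreases in $\delta$, \eqref{weighted} holds when $C_0$ is large. Then \eqref{arate} follows from \eqref{H1}.

\emph{Convergence in $L^1$.} Suppose first that $\int\varpi|v_0|<\infty$. We use \eqref{growth} and \eqref{shift} on $[0,T]$, and then \eqref{H2} with $\delta=0$, to get $Y_0(t)\le Ce^{-\kappa t}\int\varpi|v_0|$. By conservation of mass,
\[
|U_{\alpha(t)}-U_{\alpha_\infty}|_{L^1}=\Bigl|\int(u(t)-U_{\alpha(t)})\Bigr|\le Y_0(t),
\]
so $|u(t)-U_{\alpha_\infty}|_{L^1}\le2Y_0(t)$. In general, apply this to $v_0\one_{|x|\le\kappa t/2}$. The truncation changes each of $u(t)$ and $U_{\alpha_\infty}$ by at most $\int_{|x|>\kappa t/2}|v_0|$ in $L^1$. This proves \eqref{L1}. By \eqref{defalpha}, $\Gamma(\alpha(t))\to\Gamma(\alpha_\infty)$, and so $\alpha(t)\to\alpha_\infty$.

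We now replace $\alpha(t)$ by $\alpha(t)-\alpha(0)e^{-t}$. By \eqref{shift}, this only enlarges $C_0$ and $C$.

\emph{The $L^p$ bounds.} Write $v=u-U_\alpha=v^\flat+v^\sharp$, where $v^\flat$ is the truncation of $v$ at the levels $\pm\delta(t)$. Then
\begin{equation}\label{split}
|v^\flat|\le\delta,\qquad|v^\flat|_{L^1}\le CE_0,\qquad|v^\sharp|\le C,\qquad\int\varpi|v^\sharp|\le\delta.
\end{equation}
This gives \eqref{genrate}. Since $K$ and $K'$ are bounded and integrable, it also gives
\begin{equation}\label{gq}
|g-G_\alpha|_{L^\infty}+|q-Q_\alpha|_{L^\infty}\le C\delta.
\end{equation}

\emph{The bound for $q$.} By interpolation it remains to prove \eqref{qrate} for $p=2$. By symmetry we may restrict to $x<0$. We have
\[
v_t+a_-v_x+b_-(1-\cK)v=-\partial_xN_1-(1-\cK)N_2+\dot\alpha U_\alpha',
\]
where $N_1=f(u)-f(U_\alpha)-a_-v$ and $N_2=M(u)-M(U_\alpha)-b_-v$. These satisfy
\[
|N_j|\le C\bigl(|v^\flat|^2+|v^\sharp|+\delta|U_\alpha-u_-|\bigr).
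\]
By \eqref{split}, $N_j=N_j^\flat+N_j^\sharp$ with $|N_j^\flat|_{L^2}\le CE_0(1+t)^{-3/4}$ and $\|N_j^\sharp\|_\theta\le C\delta$. The measure $\dot\alpha U_\alpha'$ also has $\|\cdot\|_\theta$ norm at most $C\delta$.

Insert Duhamel's formula into $q-Q_\alpha=-b_-\partial_x\cK v-\partial_x\cK N_2$. Let $q^\flat$ collect the contributions of $v_0$ and the $N_j^\flat$, and let $q^\sharp$ be the rest. By \eqref{lin2} and \eqref{lin3},
\begin{align*}
|q^\flat|_{L^2}&\le C\delta(t)+CE_0\int_0^t(1+t-s)^{-1}(1+s)^{-3/4}ds\le C\delta(t),\\
\|q^\sharp\|_\theta&\le C\delta(t)+C\int_0^te^{-\theta a_0(t-s)}\delta(s)\,ds\le C\delta(t).
\end{align*}
Finally, $|q-Q_\alpha|^2\le|q^\flat|^2+2|q-Q_\alpha||q^\sharp|$. Integrating over $x<0$ and using \eqref{gq}, we get the bound $C\delta^2$.
\end{proof}

\section{Pointwise bounds}\label{sec:point}

Let $\alpha$ and $\delta$ be as in Theorem \ref{general}. By \eqref{arate} and \eqref{gq}, we may enlarge $C_0$ so that
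\begin{equation}\label{input}
|\dot\alpha|\le\delta,\qquad|g-G_\alpha|\le\delta,\qquad|v_0|\le\delta(0).
\end{equation}
From here on $g$ is regarded as given, and we work with the local equation. Note that $g$ is continuous and $g_x$ is bounded.

\subsection{Barriers}

\begin{lemma}\label{barrier}
Let $V$ be a nonincreasing Lipschitz solution of \eqref{ode} on $\R$ or on a half-line, with $V'\to0$ at infinity. There are $A,B\ge1$, $\sigma_0>0$ and $0<\kappa_1\le1/(2A)$ with the following property. If $\sigma(t)$ and $h(t)$ satisfy
\begin{equation}\label{sigma}
\delta\le\sigma\le\sigma_0,\qquad|\dot\sigma|\le\kappa_1\sigma,\qquad h\ge A\sigma,\qquad|\dot h|\le\sigma,
\end{equation}
then $W^\pm=V(x-\alpha\mp h)\pm B\sigma$ satisfy
\[
\pm\bigl(W^\pm_t+f'(W^\pm)W^\pm_x+M(W^\pm)-g\bigr)\ge\sigma
\]
almost everywhere on their domains, and everywhere if $V,\sigma,h$ are $C^1$.
\end{lemma}

\begin{proof}
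We treat $W=W^+$; the other case is symmetric. With $\eta=x-\alpha-h$ and $V=V(\eta)$, equation \eqref{ode} turns the left side into
\[
V'\,[f'(W)-f'(V)-\dot\alpha-\dot h]+B\dot\sigma+[M(W)-M(V)]+[G(\eta)-G(\eta+h)]+[G_\alpha-g].
\]
Take $B=\max(1,6/b_0)$ and $\kappa_1\le b_0/2$, and put $B'=B\sup|f''|+2$. By \eqref{input} and \eqref{sigma}, the expression is at least
\[
(2-B'|V'(\eta)|)\sigma+G(\eta)-G(\eta+h).
\]
Choose $R$ with $B'|V'|\le1$ for $|\eta|\ge R$. There the claim holds because $G$ decreases. For $|\eta|\le R$ we have $G(\eta)-G(\eta+h)\ge c_R\min(h,1)$, since $G'$ is continuous and negative. It suffices to take $c_RA\ge B'\sup|V'|$ and $\sigma_0\le1/A$.
\end{proof}

We may decrease $\sigma_0$ without changing the other constants. We distinguish two cases, and set
\[
\begin{array}{lll}
\text{\emph{small data}, }\delta(0)\le\sigma_0:&t_0=0,&\sigma(t)=\delta(0)(1+\kappa_1t)^{-1/2};\\[3pt]
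\text{\emph{large data}, }\delta(0)>\sigma_0:&t_0\text{ a large constant},&\sigma(t)=\sigma_0\bigl((1+t_0)/(1+t)\bigr)^{1/2}.
\end{array}
\]
In both cases $\sigma$ and $h=A\sigma$ satisfy \eqref{sigma} for $t\ge t_0$, and $\sigma\le C\delta$. For large data, $\delta$ is bounded below on bounded time intervals, so there a bound $\cO(1)$ is also a bound $\cO(\delta)$.

\subsection{Lipschitz profiles}

\begin{proposition}\label{lip}
If $U$ is Lipschitz, then $|u(t)-U_{\alpha(t)}|_{L^\infty}\le C\delta(t)$.
\end{proposition}

\begin{proof}
Take $V=U$. The functions $W^\pm$ are Lipschitz, hence entropy solutions of the local equation with sources $\bar g^-\le g\le\bar g^+$. By \eqref{K1}, the ordering $W^-\le u\le W^+$ persists if it holds at $t_0$. For small data it holds with $h=A\sigma$, by \eqref{input}.

For large data, take $t_0$ so large that Lemma \ref{far} applies with $\eps=\sigma_0/2$. Then there is a constant $h_0$ such that
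\[
U_{\alpha-h_0}-\sigma_0\le u\le U_{\alpha+h_0}+\sigma_0\qquad\text{at }t=t_0.
\]
We use $h(t)=A\sigma(t)+(h_0-\frac12\int_{t_0}^t\sigma)_+$. It satisfies \eqref{sigma}, and it equals $A\sigma$ after a bounded time. Whenever $h=A\sigma$, the ordering gives $|u-U_\alpha|\le(B+A\sup|U'|)\sigma$.
\end{proof}

\subsection{Profiles with a subshock}

\begin{proposition}\label{jump}
Suppose that $f''>0$ on $[u_+,u_-]$ and that $U$ has a jump. There is a Lipschitz function $X(t)$, with $X(0)=0$, such that
\[
|u(t)-U_{X(t)}|_{L^\infty}+|X(t)-\alpha(t)|+|\dot X(t)|\le C\delta(t).
\]
\end{proposition}

\begin{proof}
We use the notation of Lemma \ref{profile} and set $U(0)=U_l$. After decreasing $r_0$, there is $\gamma>0$ with $V_l\ge u_*+2\gamma$ and $V_r\le u_*-2\gamma$. Choose the constants of Lemma \ref{barrier} to serve for both $V_l$ and $V_r$. Let $J$ be a compact neighborhood of $[u_+,u_-]$ on which $f''>0$. Then $u$ takes values in $J$ for $t\ge t_0$. For small data this follows from the comparison principle once $\sigma_0$ is small, and for large data from Lemma \ref{far}.

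\emph{Step 1: characteristics.} In the viscous approximation of \eqref{local}, $p=u_x$ satisfies
\[
p_t+f'p_x+f''p^2+M'p=g_x+\eps p_{xx}.
\]
This gives Oleinik's bound
\begin{equation}\label{oleinik}
u_x\le C\bigl(1+(t-t_0)^{-1}\bigr)\qquad(t>t_0).
\end{equation}
In particular $u(x-,t)\ge u(x+,t)$. Fix $t>t_0$ and a continuity point $x$ of $u(t)$. By \cite{Da}, the minimal backward generalized characteristic $\xi$ through $(x,t)$ is shock-free: for a.e.\ $s\in(t_0,t)$,
\[
u(\xi(s)-,s)=u(\xi(s)+,s)=:\omega(s),\qquad\dot\xi=f'(\omega).
\]
This fact uses only the convexity of $f$, the ordering of the one-sided limits, and the Rankine--Hugoniot relation along Lipschitz curves.

We recall why continuity of $g$ suffices for the characteristic equations. By convexity, the integral of $u$ over $(\xi-\eps,\xi)$ grows at a rate at least the integral of $g-M(u)$ over that interval. Over $(\xi,\xi+\eps)$ the reverse inequality holds. Dividing by $\eps$ and letting $\eps\to0$, we find that $\omega$ has a $C^1$ representative, with
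\begin{equation}\label{char}
\dot\xi=f'(\omega),\qquad\dot\omega=g(\xi,s)-M(\omega),\qquad\omega(t)=u(x,t).
\end{equation}
When $t_0=0$, the same inequalities give
\begin{equation}\label{foot}
U(\xi(0)-)-|v_0|_{L^\infty}\le\omega(0)\le U(\xi(0)+)+|v_0|_{L^\infty}.
\end{equation}

\emph{Step 2: mass balance.} Put $y(s)=\xi(s)-\alpha(s)$. We claim that
\begin{equation}\label{MB}
\int_{s_1}^{s_2}(\omega-U(y))^2ds\le C\delta(s_2)\qquad(t_0\le s_1\le s_2\le t,\ \ s_2-s_1\le1),
\end{equation}
with $C$ independent of $\sigma_0$ and $t_0$. Let $\Phi$ be a Lipschitz function with $\Phi_x=u$ and $\Phi_t=f(u_\pm)-f(u)-q$, and let $\Psi=\Phi-\int_0^{x-\alpha}U$. Then
\[
\Psi_x=u-U_\alpha,\qquad\Psi_t=f(U_\alpha)-f(u)+Q_\alpha-q+\dot\alpha U_\alpha.
\]
By \eqref{weighted} and \eqref{gq}, both derivatives have $L^1$ norm $\cO(\delta)$ on unit intervals in $x$. Hence $\Psi$ has oscillation $\cO(\delta)$ on space-time rectangles of bounded size. On the other hand, for a.e.\ $s$,
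\[
\frac d{ds}\Psi(\xi(s),s)=f(U(y))-f(\omega)-f'(\omega)(U(y)-\omega)+Q(y)-q(\xi,s)+\dot\alpha U(y).
\]
This is at least $c(\omega-U(y))^2-C\delta$, which proves \eqref{MB}.

There is therefore a time $s_0$ with $|\omega(s_0)-U(y(s_0))|\le\sigma(s_0)$. For small data take $s_0=0$ and use \eqref{foot}. For large data we consider only $t\ge t_0+1$, and \eqref{MB} provides $s_0\in[t_0,t_0+1]$, once $t_0$ is so large that $C\delta(t_0)\le\sigma_0^2/2$.

\emph{Step 3: each characteristic follows one branch.} Suppose $y(s_0)\le0$, the other case being symmetric. Consider the maximal interval in $[s_0,t]$, starting at $s_0$, on which $\omega>u_*+\gamma$ and $y<r_0/2$. Form $W^\pm$ with $V=V_l$ and $h=A\sigma<r_0/2$. At $s_0$ we have $W^-\le\omega\le W^+$. At any time when $\omega=W^\pm(\xi,s)$, \eqref{char} and Lemma \ref{barrier} give
\[
\pm\frac d{ds}\bigl(\omega-W^\pm(\xi,s)\bigr)<0.
\]
So the ordering persists on the interval, and $|\omega-V_l(y)|\le C\sigma$ there.

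For small $\sigma_0$ we also have $0<\dot y\le C$ on the interval. While $y>0$, we have $\omega-U(y)\ge\gamma$. By \eqref{MB}, the time spent in $\{y>0\}$ before $s$ is thus at most $C\delta(s)$, and $y(s)\le C\sigma(s)$. For small $\sigma_0$ these bounds give $\omega\ge u_*+\frac32\gamma$ and $y\le r_0/4$. The interval is therefore all of $[s_0,t]$.

We conclude that at each continuity point $x$ of $u(t)$, one of the following holds:
\[
\begin{array}{llll}
{\rm(l)}&x-\alpha\le C\sigma,&|u-V_l(x-\alpha)|\le C\sigma,&u>u_*+\gamma;\\[2pt]
{\rm(r)}&x-\alpha\ge-C\sigma,&|u-V_r(x-\alpha)|\le C\sigma,&u<u_*-\gamma.
\end{array}
\]

\emph{Step 4: the shock curve.} By \eqref{oleinik}, $u(t)$ cannot pass from (r) to (l) as $x$ increases. Hence there is a point $X(t)$ such that (l) holds to its left and (r) to its right, and $|X-\alpha|\le C\sigma$. Since $V_l$ and $V_r$ are Lipschitz, $|u-U_X|\le C\sigma$.

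The function $\Phi-u_*x$ has slope at least $\gamma$ for $x<X(t)$, and at most $-\gamma$ for $x>X(t)$. Comparing its maxima at two times, we get
\[
\gamma\,|X(t)-X(t')|\le\sup|\Phi_t|\,|t-t'|.
\]
So $X$ is Lipschitz. The traces of $u$ along $X$ are $U_l+\cO(\sigma)$ and $U_r+\cO(\sigma)$, and $f(U_l)=f(U_r)$. The Rankine--Hugoniot relation then gives $|\dot X|\le C\sigma$.

For small data the comparison of maxima includes $t'=0$, with $X(0)=0$. For large data we extend $X$ linearly to $[0,t_0+1]$, with $X(0)=0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{profile}, Proposition \ref{lip} or Proposition \ref{jump} applies. In the second case we replace $\alpha$ by $X$. This preserves \eqref{arate} and the limit $\alpha_\infty$. It also preserves \eqref{qrate}, because $Q'\in L^1\cap L^\infty$.

We now have $|u-U_\alpha|_{L^\infty}\le C\delta$, and $|u-U_\alpha|_{L^1}\le|v_0|_{L^1}+C|\alpha|\le CE_0$. Interpolation gives \eqref{rate} for $u$. The bound for $q$ follows, since $\partial_x\cK$ maps $L^p$ into $W^{1,p}$.
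\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $E_0\le C|v_0|_{L^1\cap H^4}$, so Theorem \ref{main} gives all the conclusions except the Sobolev bounds. Let $v(x,t)=u(x+\alpha(t),t)-U(x)$. The damping estimate \cite[Proposition 6.1]{LMNPZ}, which does not use (D), states that for some $\eta>0$
\[
|v(t)|_{H^4}^2\le Ce^{-\eta t}|v_0|_{H^4}^2+C\int_0^te^{-\eta(t-s)}\bigl(|v|_{L^2}^2+|\dot\alpha|^2\bigr)\,ds
\]
as long as $|v|_{W^{2,\infty}}$ and $|\dot\alpha|$ remain small. By \eqref{rate} and \eqref{arate}, the right side is at most $C(1+t)^{-1/2}|v_0|^2_{L^1\cap H^4}$. The $H^4$ solution therefore continues globally with this bound. Finally, $\partial_x\cK$ maps $H^4$ into $H^5$.
\end{proof}

\appendix
\section{Optimality of the rates}

Fix $\psi\in C_c^\infty(-1,1)$ with $0\le\psi\le1$ and $\psi=1$ on $[-\frac12,\frac12]$. We follow a bump $\eps\phi(x-x_0)$ with the test function
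\[
\rho(x,t)=\psi\Bigl(\frac{x-x_0-a_-t}{\Lambda\sqrt\tau}\Bigr),\qquad|\rho_x|\le\frac C{\Lambda\sqrt\tau},\qquad|\cK\rho-\rho|\le\frac C{\Lambda^2\tau},
\]
where $\Lambda$ is a large constant. In this appendix $v=u-U$.

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Take $x_0=-2a_-\tau$ and $v_0=\eps\phi(\cdot-x_0)$. Then $v\ge0$ and $\int v=\eps$, and
\[
\frac d{dt}\int\rho v=\int\rho_x\bigl(f(u)-f(U)-a_-v\bigr)+\int(\cK\rho-\rho)(M(u)-M(U)).
\]
For $t\le\tau$, both $U$ and $U_\alpha$ are within $Ce^{-c\tau}$ of $u_-$ on the support of $\rho$. There,
\[
|f(u)-f(U)-a_-v|\le C(u-U_\alpha)^2+Ce^{-c\tau}v.
\]
By \eqref{genrate} with $p=2$, the derivative is thus bounded in modulus by
\begin{equation}\label{err}
e(t):=\frac{C\eps}{\Lambda\sqrt{\tau(1+t)}}+\frac{C\eps}{\Lambda^2\tau},\qquad\text{and}\qquad\int_0^{2\tau}e\,dt\le\frac{C\eps}\Lambda.
\end{equation}
For large $\Lambda$ we get $\int\rho v\ge\eps/2$ at $t=\tau$. For large $\tau$, the function $(u(\tau)-u_-)_+$ then has mass at least $\eps/4$ on an interval of length $2\Lambda\sqrt\tau$. It is a lower bound for $|u(\tau)-U_\gamma|$ for every $\gamma$, and H\"older's inequality gives the claim.
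\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
\emph{Step 1: the profile.} We choose $U$ first and then $f$. Let $M(u)=u$, $u_\pm=\mp1$, and let $U$ be the odd function with
\[
U(x)=1-\tfrac1{10}e^{x/2}\quad(x<-1),\qquad U(x)=-\tfrac{x}{10}\quad(|x|<1).
\]
Let $G=\cK U$, and define $f$ on the range of $U$ by $f(U(x))=G'(x)$. Then $f(U)'=G-U$, and $f$ is even and smooth up to the ends of each interval of that range. Solving $G-G''=U$ for $x<-1$ gives $f(u)=-\frac23(1-u)+c(1-u)^2$ near $u=1$, with some real $c$. We keep this formula for $u\ge1$, so that (H1) holds.

As $U$ is within $\frac1{10}$ of the step function with values $1,0,-1$, we have $|G(-1)-\frac12(1-e^{-2})|\le\frac1{10}$. Hence $U(-1+)<G(-1)<U(-1-)$, and so
\[
f'(U(-1+))<0<f'(U(-1-)).
\]
The values of $f$ at these two states agree. We fill the gap between them smoothly, with $f$ below this common value, and extend $f$ evenly. Both jumps are then admissible, and $U$ is a profile.

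\emph{Step 2: odd solutions.} Take $x_0=-a_-\tau$, and let $v_0$ be the odd extension of $\eps\phi(\cdot-x_0)$. Then $u$ is odd, and it has bounded variation by $L^1$ contraction. By \eqref{defalpha}, $\alpha\equiv0$. For $x<0$,
\[
\cK v(x)=\int_{y<0}K_-(x,y)v(y)\,dy,\qquad K_-=K(x-y)-K(x+y)=e^{\min(x,y)}\sinh|\max(x,y)|.
\]
Let $V$ be a comparison function equal to $U$ near $0$. The flux of $(V-u)_+$ at $0-$ is $\one_{u(0-)<0}\,(f(0)-f(u(0-)))$. It is nonnegative, by the entropy condition for the stationary jump from $u(0-)$ to $-u(0-)$. We may therefore integrate \eqref{K1} for $(V-u)_+$ over $x<0$ and drop the boundary term. With $V=U$, and since $0\le K_-\le K(x-y)$, this shows that $v\ge0$ for $x<0$.

\emph{Step 3: arrival of the wave.} Let $k(y)=e^y\zeta(y)^2$, where $\zeta=\min(1,(-1-y)_+)$, and put $\ell(t)=\int kv$. Let $\chi_1=\min(1,(-2-x)_+)$. The quantity $m(t)=\int\chi_1\rho v$ satisfies $m(0)=\eps$, $m(2\tau)=0$ and
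\[
\dot m=\int\chi_1\rho_x\bigl(f(u)-f(U)-a_-v\bigr)+\int\chi_1'\rho\,(f(u)-f(U))+\int\chi_1\rho\,(\cK v-v).
\]
Put $\rho^*(t)=\sup_xe^{-|x|/2}\rho(x,t)$. By \eqref{split}, the first integral is bounded by the first term of $e(t)$ in \eqref{err}. The second is at least $-C\rho^*\ell$. The third equals
\[
\int_{y<0}v(y)\,\bigl[\cK(\chi_1\rho)(y)-\cK(\chi_1\rho)(-y)-\chi_1\rho(y)\bigr]\,dy.
\]
The bracket is nonnegative for $y>-2$. For $y\le-2$ it is at least $(\cK\rho-\rho)(y)-C\rho^*e^y$. Hence $\dot m\ge-e-C\rho^*\ell$, after enlarging the constant in $e$.

Now $\int\rho^*dt\le C\Lambda\sqrt\tau$, $\ell\le C\eps$, and $\rho^*$ is exponentially small in $\tau$ for $t\le\tau/2$. Fixing $\Lambda$ large and integrating over $[0,2\tau]$, we find $t_1\in[\tau/2,2\tau]$ with $\ell(t_1)\ge c\,\eps\tau^{-1/2}$.

This lower bound persists for a bounded time. Indeed, $\cK v\ge c\int_{y\le-1}e^yv$ on $[-2,-\frac12]$, and $|k'|\le C_\eta k+\eta e^y\one_{y\le-1}$ for every $\eta>0$. With $\eta$ small,
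\[
\dot\ell=\int(ak'-k)v+\int k\,\cK v\ge-C\ell.
\]
For each fixed $T$ we thus have
\begin{equation}\label{push}
g-G=\cK v\ge c_T\,\eps\tau^{-1/2}\qquad\text{on }[-\tfrac32,-\tfrac12]\times[t_1,t_1+T].
\end{equation}

\emph{Step 4: displacement of the subshocks.} Let $\zeta_1\in C_c^\infty(-\frac32,-\frac12)$ satisfy $0\le\zeta_1\le1$ and $\zeta_1=1$ near $-1$. For small $h>0$ put $V(x)=U(x-h\zeta_1(x))$. On $x<0$, this is a stationary entropy solution of the local equation, with source $\bar g=G+\cO(h)\one_{[-3/2,-1/2]}$. Take $h=c_T'\,\eps\tau^{-1/2}$ with $c_T'$ small. By \eqref{push} and Step 2, $\bar g\le g$ for $x<0$ and $t_1\le t\le t_1+T$. Then \eqref{K1} gives, at $t=t_1+T$,
\[
\int_{x<0}(V-u)_+\le e^{-T}\int_{x<0}(V-U)\le Ce^{-T}h.
\]
Here $C$ is independent of $T$, and we fix $T$ so that the right side is at most $h/4$. On $(-1,-1+h)$ we have $V-U\ge\frac45$. So $\int_{-1}^{-1+h}v\ge h/2$, and $|v|_{L^p(-1,-1+h)}\ge\frac12h^{1/p}$. If $\gamma\le0$, then $u-U_\gamma\ge v$ on this interval. The case $\gamma\ge0$ follows by oddness.
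\end{proof}

\end{document}
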